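\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Sig}{{\rm Sig}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\RE}{{\rm Re}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mb}{\overline{M}}

\title{Optimal local criteria for the spectral localizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A local spectral gap of a tight-binding Hamiltonian is known to open a gap of the spectral localizer, provided that certain global norms of the Hamiltonian are small enough. This paper gives the optimal form of that statement. In every volume containing a given ball, the localizer gap is bounded below by the minimum of two terms. The first depends only on the action of the Hamiltonian on states in the ball, and it is attained. The second lets the hopping amplitudes outside the ball grow quadratically, up to a sharp constant. It is also shown that perturbations of any size and range in a distant half-space leave the local index unchanged. Finally, without any gap of the Hamiltonian, the localizer gap in one volume certifies the index in larger ones, with an error of optimal order.
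\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The spectral localizer \cite{Lor,LS1,LS2} is a finite selfadjoint matrix built from a Hamiltonian $H$, a Dirac operator $D$ encoding position, and a tuning parameter $\kappa$. If $H$ is gapped, half of its signature is a Chern number \cite{LS2,DSW}. In heterostructures and disordered samples there is no global gap, and the half-signature is used as a local invariant attached to a probe point. To justify this use, one has to show that the localizer is invertible and that its signature does not change when the volume is enlarged. This should require as little information as possible about distant parts of the sample.

\vspace{.2cm}

The closest earlier result is the main theorem of Cerjan and Schulz-Baldes \cite{CS}. They introduced the local gap $g$ of $H$ in a ball of radius $\rho$. They proved that the localizer has a gap of size $b\,g$ and a constant signature in all larger volumes if
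\begin{equation}
\label{eq-CS}
\frac{2g}{\rho}\;<\;\kappa\;\leq\;\frac{(1-a-b^2)\,g^3}{\big(C_F\|H'R\|+g\big)\,\|[D,H']R\|}\;,
\qquad
R=\Big(\imath+\sqrt{\tfrac{a}{1-a-b^2}}\;\tfrac{\kappa}{g}\,D\Big)^{-1}.
\end{equation}
Here $H'=H\otimes\one$, $0\leq a<1-b^2$, and $C_F$ is a tapering constant. Both norms in \eqref{eq-CS} involve the whole sample. Other recent criteria \cite{Kaa,BSW,SB} assume a global gap. Among them, \cite{SB} treats unbounded Hamiltonians and damps the commutator by resolvents on both sides, as is done below outside the ball. With a global gap, squaring the infinite volume localizer gives the familiar lower bound $g^2-\kappa\|[D,H']\|$, compare \cite{CGO}. The effect of a spatial truncation was estimated in \cite[Section~7]{Lor2} and, for the quadratic pseudospectrum, in \cite{CLV}.

\vspace{.2cm}

For orientation, here is the main result in dimension $d=2$ with probe point $0$. With $Z=X_1+\imath X_2$, the localizer is
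$$
L_\kappa\;=\;\begin{pmatrix}-H&\kappa Z^*\\ \kappa Z&H\end{pmatrix}.
$$
Let $\Lambda$ be any finite set containing the ball and let $\mu^\Lambda_\kappa$ be the gap of the restriction of $L_\kappa$ to $\Lambda$. Let $M$ bound $[Z,H]$ and $[Z^*,H]$ on states supported {\em in the ball}, and let $q$ be the norm of $|Z|^{-1}[Z,H]|Z|^{-1}$ restricted to the part of $\Lambda$ {\em outside the ball}. Then, with an absolute constant $C$,
\begin{equation}
\label{eq-Intro}
\mu^\Lambda_\kappa\;\geq\;\min\Big\{\,g-\frac{\kappa M}{2g}\;,\;\Big(\kappa-\frac q2\Big)\rho-\frac{CM}{\rho}\,\Big\}\;.
\end{equation}
If the right side is positive, the signatures in $\Lambda$ and in the ball agree (Theorem~\ref{theo-Main}). No norm of $H$ appears, and the resulting upper bound on $\kappa$ is purely local. The first term of \eqref{eq-Intro} carries no finite size correction and is attained. The second is optimal apart from the value of $C$. In particular, some condition outside the ball is unavoidable, and $q<2\kappa$ is the sharp one in terms of $q$.

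\vspace{.2cm}

Two further theorems remove hypotheses altogether. In a half-space that misses the ball, no condition at all is needed on a perturbation (Section~\ref{sec-Half}). The local gap can also be dropped and replaced by the computed gap of the localizer in the ball (Section~\ref{sec-NoGap}). This addresses a regime observed numerically in \cite[Section~6]{CS}, where the localizer gap is large although the local gap is too small for \eqref{eq-CS}. Section~\ref{sec-Kappa} contains a monotonicity formula in $\kappa$, and Section~\ref{sec-Examples} the examples proving optimality.

\vspace{.2cm}

One point is left open. The best value of $C$ is not determined, and the value produced by the proof is large. Appendix~\ref{app-Explicit} therefore adds two cruder bounds with explicit constants. One of them states that \eqref{eq-CS} remains sufficient when $\|H'R\|$ is replaced by $g$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
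\section{Local and exterior data of the Hamiltonian}
\label{sec-Data}

Let $d$ be even. A Hamiltonian is a Hermitian matrix $H=(H_{n,n'})_{n,n'\in\ZM^d}$ of $N\times N$ blocks such that $\sum_n|n|^2\|H_{n,n'}\|^2<\infty$ for each $n'$. This covers the bounded weakly local Hamiltonians of \cite{CS}, but $H$ need not be bounded. Let $\gamma_1,\ldots,\gamma_{d+1}$ be anticommuting selfadjoint unitaries on $\CM^{d'}$, $d'=2^{d/2}$. For a probe point $x\in\RM^d$ and $\kappa>0$, define on $\ell^2(\ZM^d,\CM^N)\otimes\CM^{d'}$
$$
D=\sum_{j=1}^d(X_j-x_j)\otimes\gamma_j\;,\qquad
\Gamma=\one\otimes\gamma_{d+1}\;,\qquad
H'=H\otimes\one\;,\qquad
L_\kappa=\kappa D-H'\Gamma\;.
$$
Note that $|D|=|X-x|$. For $\Omega\subset\ZM^d$, let $\one_\Omega$ be the projection on the states over $\Omega$, and let a superscript $\Omega$ denote compression to its range. Throughout, $B_\rho=\{n\in\ZM^d:|n-x|<\rho\}$ is nonempty, $P=\one_{B_\rho}$, and $\Lambda\supset B_\rho$ is finite.

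\begin{definition}
The local gap $g$ of \cite{CS}, the local commutator norm $M$ and the exterior commutator norm $q$ are
$$
g=\min_{\phi=P\phi,\;\|\phi\|=1}\|H'\phi\|\;,\qquad
M=\big\|[D,H']P\big\|\;,\qquad
q=\big\|\big(|D|^{-1}[D,H']|D|^{-1}\big)^{\Lambda\setminus B_\rho}\big\|\;.
$$
The localizer gap $\mu^\Lambda_\kappa$ is the smallest eigenvalue of $|L^\Lambda_\kappa|$. If it is positive, the local index is $\Ch^\Lambda_\kappa=\frac12\Sig(L^\Lambda_\kappa)$. For $\Lambda=B_\rho$ the notations $L_{\kappa,\rho}$, $\mu_{\kappa,\rho}$ and $\Ch_{\kappa,\rho}$ are used, and $q=0$.
\end{definition}

Three derived quantities occur repeatedly:
$$
m=\Big(\kappa-\frac q2\Big)\rho\;,\qquad
\eps=\frac M\rho\;,\qquad
\Mb=\max\big\{M,\|[D,H']^\Lambda\|\big\}\;.
$$
Clearly $q\leq\Mb/\rho^2$ and $\Mb\leq\|[D,H']\|$. An entry $H_{n,n'}$ with $n,n'\notin B_\rho$ enters none of these objects unless $n,n'\in\Lambda$. In the proofs the entries that do not enter are set to zero, so that $H$ and $[D,H']$ are bounded. Moreover, the proofs use $g$ only as a lower bound and $M,\Mb$ only as upper bounds. By continuity one may thus assume $M,\Mb>0$.

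\vspace{.2cm}

It is convenient to write
$$
K=-H'\Gamma\;,\qquad L_\kappa=K+\kappa D\;,\qquad Q=DK+KD=\Gamma[D,H']\;,
$$
and $\langle U\rangle_\phi=\langle\phi|U\phi\rangle$, also for vectors that are not normalized. Then $\|QP\|=M$, and $\|K\phi\|\geq g\|\phi\|$ for $\phi=P\phi$. Constants implied by $\lesssim$ and $\Oo(\cdot)$ are absolute; in particular, they do not depend on $d$ or $N$. The following facts are elementary.

\begin{proposition}
\label{prop-Basic}
\begin{itemize}
\item[{\rm (i)}] If $g>0$ and $\phi=P\phi$, then $\|L_\kappa\phi\|\geq(g-\frac{\kappa M}{2g})\|\phi\|$.
\item[{\rm (ii)}] If $\chi$ is supported in $\Lambda$, then $\langle Q\rangle_\chi\geq-2M\|\chi\|^2-q\|D\chi\|^2$.
\item[{\rm (iii)}] If $\Omega\subset\Lambda\setminus B_{\rho/2}$, then $|L^\Omega_\kappa|\geq\frac m2-2\eps$.
\item[{\rm (iv)}] The Hamiltonians $H_t=H+t\one_{\Lambda\setminus B_\rho}$ all have the same $g$, $M$, $\Mb$, $q$ and $L_{\kappa,\rho}$. If $L_{\kappa,\rho}$ and $L^\Lambda_\kappa(H_t)$ are invertible for all $t\geq0$, then $\Ch^\Lambda_\kappa=\Ch_{\kappa,\rho}$.
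\end{itemize}
\end{proposition}

\noindent{\bf Proof.}
(i) For a unit vector, $\|K\phi\|\,\|L_\kappa\phi\|\geq\RE\langle K\phi|L_\kappa\phi\rangle\geq\|K\phi\|^2-\frac12\kappa M$. Divide by $\|K\phi\|\geq g$.

(ii) One has $\langle Q\rangle_\chi=\langle\chi|QP\chi\rangle+\langle QP\chi|(\one-P)\chi\rangle+\langle Q\rangle_{(\one-P)\chi}$.

(iii) Assume $m>0$. For a unit vector over $\Omega$, (ii) gives
$$
\|D\chi\|\,\|L^\Omega_\kappa\chi\|\;\geq\;\kappa\|D\chi\|^2+\tfrac12\langle Q\rangle_\chi\;\geq\;\tfrac m\rho\|D\chi\|^2-M\;.
$$
Divide by $\|D\chi\|\geq\frac\rho2$.

(iv) The first claim holds because $H_tP=HP$ and $\one_{\Lambda\setminus B_\rho}$ commutes with $D$. For the second, the signature of $L^\Lambda_\kappa(H_t)$ is independent of $t$. By Sylvester's law it is unchanged when the matrix is multiplied on both sides by $P+t^{-1/2}\one_{\Lambda\setminus B_\rho}$. As $t\to\infty$ this product converges to the invertible matrix $L_{\kappa,\rho}\oplus(-\Gamma^{\Lambda\setminus B_\rho})$, whose second summand has signature $0$.
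\hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The optimal bound on the localizer gap}
\label{sec-Main}

Proposition~\ref{prop-Basic}(i) concerns states in the ball, whereas eigenvectors of the localizer have tails outside of it. Removing the tails by a tapering function, as in \cite{LS2,CS}, costs at least an error of order $\eps$. The main theorem shows that nothing is actually lost.

\begin{theorem}
\label{theo-Main}
There is an absolute constant $C$ such that every Hamiltonian with local gap $g>0$ satisfies
\begin{equation}
\label{eq-Main}
\mu^\Lambda_\kappa\;\geq\;\min\Big\{\,g-\frac{\kappa M}{2g}\;,\;\Big(\kappa-\frac q2\Big)\rho-\frac{CM}{\rho}\,\Big\}\;.
\end{equation}
In particular, for $b\in(0,1)$ one has $\mu^\Lambda_\kappa\geq b\,g$ whenever
\begin{equation}
\label{eq-Window}
\frac q2+\frac{b\,g}{\rho}+\frac{CM}{\rho^2}\;\leq\;\kappa\;\leq\;\frac{2(1-b)\,g^2}{M}\;.
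\end{equation}
On the interval $\frac q2+\frac{CM}{\rho^2}<\kappa<\frac{2g^2}{M}$, one has $\Ch^\Lambda_\kappa=\Ch_{\kappa,\rho}$, and this number does not depend on $\kappa$.
\end{theorem}

\begin{remark}
{\rm
To compare with \eqref{eq-CS}, take $a=0$ and fix $b$. The upper bound in \eqref{eq-Window} exceeds that in \eqref{eq-CS} by a factor of at least $1+C_F\|H\|/g$. Condition \eqref{eq-CS} can only be met if $\rho$ is at least of order $\|H\|\,\|[D,H']\|/g^2$. Condition \eqref{eq-Window} can be met once $\rho$ is a large multiple of $\Mb/g$.
}
\hfill$\diamond$
\end{remark}

\begin{remark}
{\rm
Potentials outside the ball do not enter \eqref{eq-Main}, and hopping terms outside the ball enter only through $q$. If $H$ has finite range and $\|H_{n,n'}\|\leq\beta|n-x|^2$ for distinct $n,n'\notin B_\rho$, the Schur test bounds $q$ by a multiple of $\beta$, uniformly in $\Lambda$. The norms in \eqref{eq-CS} tolerate only linear growth.

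When $q$ is replaced by its supremum over $\Lambda$, the theorem gives $\Ch_{\kappa,\rho'}=\Ch_{\kappa,\rho}$ for all $\rho'\geq\rho$. Two radii therefore give the same index whenever their intervals of $\kappa$ overlap. Hence the index is constant on each connected set of admissible pairs $(\kappa,\rho)$.
}
\hfill$\diamond$
\end{remark}

\begin{remark}
{\rm
By Section~\ref{sec-Examples}, the upper bound in \eqref{eq-Window} is best possible for every $b$. At $q=2\kappa$ the gap can close however large $g$ and $\rho$ are. The estimate \eqref{eq-Main} is false for $C<1$.
}
\hfill$\diamond$
\end{remark}

The proof needs some tapering estimates. Let $\theta$ be the step function with $\theta(y)=0$ for $y\leq\frac12$, $\theta(y)=1$ for $y\geq1$, and $\theta(\frac{1+t}2)=3t^2-2t^3$ for $t\in[0,1]$. As in \cite{CS}, put
$$
G=\theta(|D|/\rho)\;,\qquad F=\one-G\;.
$$
Thus $F=FP$, and $G$ vanishes over $B_{\rho/2}$. For a bounded real $C^1$ function $\varphi$ with $\varphi'\in H^1(\RM)$, set $|\varphi|_*=(\|\varphi'\|_2\|\varphi''\|_2)^{1/2}$. If $U$ is bounded and $D_1,D_2$ are selfadjoint operators with eigenbases, then
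\begin{equation}
\label{eq-Taper1}
\|U\varphi(D_1)-\varphi(D_2)U\|\;\leq\;|\varphi|_*\,\|UD_1-D_2U\|\;.
\end{equation}
If $\varphi$ is even and vanishes outside $(-\rho,\rho)$, this leads to the local estimate
\begin{equation}
\label{eq-Taper2}
\|[K,\varphi(D)]\|\;\leq\;2M\,|\varphi|_*\;,\qquad\mbox{in particular}\qquad\|[K,F]\|\;\leq\;11.1\,\eps\;.
\end{equation}
These two bounds are of a standard type. The new ingredient is the following refinement. For $r=\frac M{2g}$, its right side vanishes on vectors with $D\phi=-r\phi$ and $K\phi=g\phi$, and such vectors give equality in Proposition~\ref{prop-Basic}(i). All three estimates are proved in Appendix~\ref{app-Taper}.

\begin{lemma}
\label{lem-Taper}
Let $0\leq r\leq\frac\rho4$ and $\phi=P\phi$. Then $\|[K,F]\phi\|\lesssim\eps\,\sigma(\phi)$, where
$$
\sigma(\phi)^2\;=\;\frac1M\,\langle M+Q\rangle_\phi\,+\,\frac1{\rho^2}\,\|(D+r)\phi\|^2\;.
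$$
\end{lemma}

In the main step, the exterior enters only through the {\em outer gap}
$$
\nu\;=\;\inf\big\{\|L^\Lambda_\kappa\chi\|\;:\;\|\chi\|=1\,,\;\chi\mbox{ supported in }\Lambda\setminus B_{\rho/2}\big\}\;.
$$
Since $\mu^\Lambda_\kappa\leq\nu$, a lower bound on $\nu$ is also necessary for the conclusion.

\begin{proposition}
\label{prop-Core}
There is an absolute constant $C_0$ such that, for $g>0$,
$$
\mu^\Lambda_\kappa\;\geq\;\min\Big\{g-\frac{\kappa M}{2g}\,,\;\min\{\kappa\rho,\nu\}-C_0\,\eps\Big\}\;.
$$
\end{proposition}

\noindent{\bf Proof.}
Put $C_0=A^2$, where $A\geq4$ is a large absolute constant. Implied constants do not depend on $A$. By continuity, $M$ may be enlarged slightly, so that $\|QP\|<M$ and $\sigma(\phi)>0$ for $\phi\neq0$. One may assume that the claimed bound is positive, and then decrease $g$ until the minimum is attained by its first entry. With
$$
r=\frac M{2g}\;,\qquad\lambda_*=g-\kappa r\;,\qquad s_0=\frac{AM}{\rho^2}\;,
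$$
this means
\begin{equation}
\label{eq-Assume}
0\;<\;\lambda_*\;\leq\;\min\{\kappa\rho,\nu\}-A^2\eps\;.
\end{equation}
Hence $\kappa\rho^2\geq A^2M$ and $2\kappa r^2<2gr=M$, so that
$$
r\leq\frac\rho4\;,\qquad g\leq2\kappa\rho\;,\qquad s_0\leq\frac\kappa2\;.
$$
The aim is to show that $L^\Lambda_\kappa$ has no eigenvalue in $(-\lambda_*,\lambda_*)$. For this, $\kappa$ is lowered slightly inside the ball. On the states over $\Lambda$, consider the selfadjoint matrices
$$
T_{s,\tau}\;=\;L^\Lambda_\kappa-\tau\lambda_*-s\,(D+\tau r)F^2\;,\qquad s\in[0,s_0]\,,\;\tau\in[-1,1]\;.
$$
In Steps 1 to 4, $\tau\in[0,1]$ and $\psi\neq0$ lies in the kernel of $T_{s,\tau}$. Set
$$
\phi=F\psi\;,\qquad\chi=G\psi\;,\qquad u=(D+r)\phi\;,\qquad w=[K,F]\psi\;,\qquad\sigma=\sigma(\phi)\;.
$$

\noindent{\em Step 1: the tail is controlled by $\sigma$.}
One has $T_{s,\tau}\chi=[T_{s,\tau},G]\psi=-\one_\Lambda w$. As $\|s(D+\tau r)F^2\|\leq2A\eps$, the definition of $\nu$ and \eqref{eq-Assume} give the first inequality in
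$$
(A^2-2A)\,\eps\,\|\chi\|\;\leq\;\|w\|\;\leq\;\|[K,F]\phi\|+\|[K,F]\chi\|\;\lesssim\;\eps\,(\sigma+\|\chi\|)\;.
$$
The last one follows from Lemma~\ref{lem-Taper} and \eqref{eq-Taper2}. For large $A$, therefore,
\begin{equation}
\label{eq-Tail}
\|\chi\|\;\lesssim\;A^{-2}\sigma\;,\qquad\|w\|\;\lesssim\;\eps\,\sigma\;.
\end{equation}
In particular $\phi\neq0$, and so $\sigma>0$.

\vspace{.2cm}

\noindent{\em Step 2: two relations for $\phi$.}
Put $k=\kappa-s\in[\frac\kappa2,\kappa]$ and $\lambda=\tau(g-kr)\in[0,g]$. Multiplying $T_{s,\tau}\psi=0$ by $F$ and using $(\one-F^2)\phi=(\one+F)F\chi$ gives, on the whole lattice,
\begin{equation}
\label{eq-Phi}
K\phi=(\lambda-kD)\phi+\zeta\;,\qquad\zeta=w-s(D+\tau r)(\one+F)F\chi\;.
\end{equation}
By \eqref{eq-Tail}, $\|\zeta-w\|\lesssim A^{-1}\eps\sigma$ and $\|\zeta\|\lesssim\eps\sigma$. The vector $\zeta-w$ is supported outside $B_{\rho/2}$, and the part of $\phi$ over that region has norm at most $\frac4\rho\|u\|\leq4\sigma$. Moreover $\RE\langle\phi|w\rangle=-\RE\langle\chi|w\rangle$, because $[K,F]$ is skew-adjoint. Together these facts give $|\RE\langle\phi|\zeta\rangle|\lesssim A^{-1}\eps\sigma^2$. Now let
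$$
\Delta\;=\;\langle M+Q\rangle_\phi+s_0\|u\|^2\;\geq\;M\sigma^2\;>\;0\;.
$$
Then $\|u\|^2\leq\frac{\rho^2}{AM}\Delta$ and $\|\zeta\|^2\lesssim\frac M{\rho^2}\Delta$. Using $D\phi=u-r\phi$, one finds
$$
|\RE\langle D\phi|\zeta\rangle|+\rho\,|\RE\langle\phi|\zeta\rangle|+\kappa^{-1}\|\zeta\|^2\;\lesssim\;A^{-1/2}\Delta\;.
$$
Insert \eqref{eq-Phi} into $\langle Q\rangle_\phi=2\,\RE\langle D\phi|K\phi\rangle$ and into the local gap inequality $\|K\phi\|^2\geq g^2\|\phi\|^2$. As $\lambda\leq2\kappa\rho$, this yields
\begin{align}
\langle M+Q\rangle_\phi&\;=\;\big\langle M+2D(\lambda-kD)\big\rangle_\phi+\Oo(A^{-1/2}\Delta)\;,
\label{eq-Virial}\\
0&\;\leq\;\big\langle(\lambda-kD)^2-g^2\big\rangle_\phi+\Oo(A^{-1/2}\kappa\Delta)\;.
\label{eq-Energy}
\end{align}

\noindent{\em Step 3: for $\tau=1$, eigenvalues cross zero downwards.}
Here $\lambda=g-kr$, and $M=2gr$ gives
$$
M+2y(\lambda-ky)\;=\;2(g+kr)(y+r)-2k(y+r)^2\;.
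$$
Since $2k\geq s_0$, \eqref{eq-Virial} implies for large $A$ that
$$
2(g+kr)\langle D+r\rangle_\phi\;=\;\langle M+Q\rangle_\phi+2k\|u\|^2+\Oo(A^{-1/2}\Delta)\;\geq\;\tfrac12\Delta\;.
$$
Thus $\langle\partial_sT_{s,1}\rangle_\psi=-\langle D+r\rangle_\phi<0$.

\vspace{.2cm}

\noindent{\em Step 4: for $s=s_0$, there is no kernel.}
Put $\lambda_0=g-kr\in(0,g)$ and $\delta=\lambda_0-\lambda\in[0,\lambda_0]$. With $v=k(y+r)$, expanding shows
\begin{align*}
p(y)&\;:=\;(g+kr)\big((\lambda-ky)^2-g^2\big)+gk\big(M+2y(\lambda-ky)\big)\\
&\;=\;-\lambda_0v^2+2(g-\lambda_0)\,\delta\,v-2g\,\delta\,(g-\delta)-\lambda_0\delta^2\;.
\end{align*}
Because $\delta\leq\lambda_0$,
$$
2(g-\lambda_0)\,\delta\,v\;\leq\;\tfrac12\lambda_0v^2+2(g-\lambda_0)^2\frac{\delta^2}{\lambda_0}\;\leq\;\tfrac12\lambda_0v^2+2g\,\delta\,(g-\delta)\;,
$$
so that $p(y)\leq-\frac12\lambda_0v^2$. Add $gk$ times \eqref{eq-Virial} to $g+kr$ times \eqref{eq-Energy} and divide by $gk$. As $g+kr\leq2g$, the result is
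$$
\langle M+Q\rangle_\phi+\frac{\lambda_0k}{2g}\,\|u\|^2\;\lesssim\;A^{-1/2}\Delta\;.
$$
From $\kappa r<g$ one gets $\lambda_0/g\geq1-k/\kappa=s_0/\kappa$. The left side is therefore at least $\frac14\Delta$, which is impossible for large $A$.

\vspace{.2cm}

\noindent{\em Step 5: counting eigenvalues.}
The substitution $(D,K)\mapsto(-D,-K)$ preserves $Q$ and all hypotheses, and it turns $T_{s,\tau}$ into $-T_{s,-\tau}$. Hence Step~4 shows that $T_{s_0,\tau}$ is invertible for all $\tau\in[-1,1]$. Let $n_\pm$ be its numbers of positive and negative eigenvalues. They do not depend on $\tau$, and their sum is the dimension of the space.

The eigenvalues and eigenvectors of $T_{s,1}$ can be chosen analytic in $s$ \cite{Kat}. By Step~3, an eigenvalue that is negative at $s=0$ stays negative. So $L^\Lambda_\kappa$ has at most $n_-$ eigenvalues smaller than $\lambda_*$. By the substitution, it has at most $n_+$ eigenvalues larger than $-\lambda_*$. Every eigenvalue is counted at least once here, and one in $(-\lambda_*,\lambda_*)$ would be counted twice. Thus there is none in that interval.
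\hfill$\Box$

\vspace{.2cm}

Proposition~\ref{prop-Basic}(iii) gives $\nu\geq\frac m2-2\eps$. Using the local gap on the annulus removes the factor $\frac12$.

\begin{lemma}
\label{lem-Outer}
There is an absolute constant $C_1$ such that $\nu\geq\min\{m,\frac{11}{10}g\}-C_1\eps$.
\end{lemma}

\noindent{\bf Proof.}
Let $m'=\min\{m,\frac{11}{10}g\}$. One may assume $m'\geq2\eps>0$. Put $k=\kappa-m'/\rho\geq\frac q2$ and $z=\one-D^2/\rho^2$. Let $\chi$ be a unit vector over $\Lambda\setminus B_{\rho/2}$. Expanding the square and using Proposition~\ref{prop-Basic}(ii),
\begin{align}
\|L^\Lambda_\kappa\chi\|^2&\;=\;\|L^\Lambda_k\chi\|^2+\tfrac{m'^2}{\rho^2}\|D\chi\|^2+\tfrac{m'}{\rho}\langle Q+2kD^2\rangle_\chi\nonumber\\
&\;\geq\;\|L^\Lambda_k\chi\|^2+m'^2\big(1-\langle z\rangle_\chi\big)-2m'\eps\;.
\label{eq-OuterSquare}
\end{align}
For $0<t\leq\frac34$ let $F_t=\theta(z/t)$. This is an even function of $D$ vanishing outside $(-\rho,\rho)$. It is constant off two intervals of length at most $t\rho$, on which its $j$th derivative is $\Oo((t\rho)^{-j})$ for $j=1,2$. Hence $\|[K,F_t]\|\lesssim\eps/t$ by \eqref{eq-Taper2}. The vector $\phi=F_t\chi$ is supported in $B_\rho\setminus B_{\rho/2}$, so
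$$
\|L_k\phi\|^2\;\geq\;\big(g^2+\tfrac14k^2\rho^2-kM\big)\|\phi\|^2\;\geq\;(g^2-\eps^2)\|\phi\|^2\;.
$$
It follows that $\|L^\Lambda_k\chi\|\geq\|F_tL_k\chi\|\geq g\|F_t\chi\|-\Oo(\eps/t)$. Since $(\frac{11}{10})^2<\frac43$,
$$
m'^2\,\|F_t\chi\|^2\;\leq\;\tfrac43\,\|L^\Lambda_k\chi\|^2+\Oo(\eps^2/t^2)\;.
$$
Integrate this over $t\in[\eps/m',\frac34]$. On the support of $\chi$ one has $z\leq\frac34$, and hence $\int F_t^2\,dt\geq z-\eps/m'$ there. This gives $m'^2\langle z\rangle_\chi\leq\|L^\Lambda_k\chi\|^2+\Oo(m'\eps)$. By \eqref{eq-OuterSquare}, $\nu^2\geq m'^2-\Oo(m'\eps)$, which implies the claim.
\hfill$\Box$

\vspace{.2cm}

\noindent{\bf Proof} of Theorem~\ref{theo-Main}.
Let $C=200(C_0+C_1)^2$ and suppose that the right side of \eqref{eq-Main} is positive. Then $\kappa\rho>C\eps$ and $2g^2>\kappa M\geq C\eps^2$, so that $g\geq10(C_0+C_1)\eps$. As $\kappa\rho\geq m$, Lemma~\ref{lem-Outer} gives
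$$
\min\{\kappa\rho,\nu\}-C_0\eps\;\geq\;\min\{m,\tfrac{11}{10}g\}-(C_0+C_1)\eps\;\geq\;\min\{m-C\eps,\,g\}\;.
$$
Now \eqref{eq-Main} follows from Proposition~\ref{prop-Core}. The same lower bound holds for each $H_t$, and also in the volume $B_\rho$, where $q=0$. Proposition~\ref{prop-Basic}(iv) thus gives $\Ch^\Lambda_\kappa=\Ch_{\kappa,\rho}$ on the stated interval. The signature is constant there because $\kappa\mapsto L_{\kappa,\rho}$ is a continuous path of invertible matrices.
\hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stability under perturbations of arbitrary size}
\label{sec-Half}

In \cite[Section~4]{CS} a perturbation is shown to be harmless if its size is small compared with its distance from $x$. If it is confined to a half-space, neither its size nor its range matters.

\begin{theorem}
\label{theo-Half}
Let $H$ have local gap $g>0$, let $\omega\in\RM^d$ be a unit vector and set $S=\{n\in\ZM^d:\omega\cdot(n-x)\geq\rho\}$. Let $W$ be any Hermitian matrix with $W=\one_SW\one_S$. Then, with an absolute constant $C'$ and with $M,\Mb$ computed from $H$ alone,
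$$
\mu^\Lambda_\kappa(H+W)\;\geq\;\min\Big\{g-\frac{\kappa M}{2g}\,,\;\frac{\kappa\rho}2-\frac{C'\,\Mb}{\rho}\Big\}\;.
$$
If the right side is positive, then $\Ch^\Lambda_\kappa(H+W)=\Ch_{\kappa,\rho}(H)$.
\end{theorem}

\begin{remark}
{\rm
A set lies in such a half-space precisely when its convex hull has distance at least $\rho$ from $x$. Proposition~\ref{prop-Sharp}(v) shows that it is the distance of the convex hull that counts, and not that of the support itself.
}
\hfill$\diamond$
\end{remark}

The anticommutator of the localizer with a single Clifford generator does not contain the Hamiltonian. This well-known fact is used in \cite{WXSK} to locate zero modes. The proof interpolates between such a generator and the sign of $D$.

\vspace{.2cm}

\noindent{\bf Proof} of Theorem~\ref{theo-Half}.
One may assume that $W$ is supported in $\Lambda$. As $WP=0$, the Hamiltonians $H+W$ and $H$ have the same $g$ and $M$. By Proposition~\ref{prop-Core} it suffices to bound the outer gap of $H+W$. All operators are now compressed to $\Lambda$. Set $Y=\omega\cdot(X-x)$ and $\gamma=\sum_{j\leq d}\omega_j\gamma_j$. Then $2Y=\gamma D+D\gamma$, so $\|[Y,H']\|\leq\Mb$. Define
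$$
\Theta=\theta(Y/\rho)\;,\qquad\Sigma=\theta(2D/\rho)-\theta(-2D/\rho)\;,\qquad J=\Theta\,\gamma+(\one-\Theta)\,\Sigma\;.
$$
The operator $J$ acts site by site, is a selfadjoint contraction and anticommutes with $\Gamma$. It equals $\gamma$ over $S$, and so commutes with $W\otimes\one$. Therefore the localizer $L$ of $H+W$ satisfies
$$
JL+LJ\;=\;\kappa(JD+DJ)-[J,H']\Gamma\;.
$$
By \eqref{eq-Taper1}, $[J,H']=[\Theta,H'](\gamma-\Sigma)+(\one-\Theta)[\Sigma,H']$ has norm $\Oo(\Mb/\rho)$. Outside $B_{\rho/2}$ one has $\Sigma=D/|D|$, and $Y\geq\frac\rho2$ wherever $\Theta\neq0$. Thus $JD+DJ=2\Theta Y+2(\one-\Theta)|D|\geq\rho$ outside $B_{\rho/2}$. For a unit vector $\chi$ supported there,
$$
\|L\chi\|\;\geq\;\tfrac12\langle JL+LJ\rangle_\chi\;\geq\;\tfrac12\kappa\rho-\Oo(\Mb/\rho)\;.
$$
This proves the gap estimate. It applies equally to $H_t+W$ and to the volume $B_\rho$, so Proposition~\ref{prop-Basic}(iv) gives the last claim.
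\hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Locality of the index without a local gap}
\label{sec-NoGap}

A single state near zero energy in the ball destroys the local gap, but usually not the localizer gap. In this section nothing is assumed about the spectrum of $H$. Recall that $H$ has range $r_0$ if $H_{n,n'}=0$ for $|n-n'|>r_0$.

\begin{theorem}
\label{theo-NoGap}
There is an absolute constant $C''$ with the following property. If $m=(\kappa-\frac q2)\rho>C''M/\rho$, then
\begin{equation}
\label{eq-NoGap}
\big|\min\{\mu^\Lambda_\kappa,\tfrac m4\}-\min\{\mu_{\kappa,\rho},\tfrac m4\}\big|\;\leq\;\eta\;,\qquad\eta=\frac{C''M^2}{m\,\rho^2}\;.
\end{equation}
If $H$ has range $r_0$, one can also take
$$
\eta\;=\;m\,\exp\Big(-\frac1{C''}\min\Big\{\frac{m\rho}{M},\frac\rho{r_0}\Big\}\Big)\;.
$$
In both cases, $\min\{\mu_{\kappa,\rho},\frac m4\}>\eta$ implies that $L^\Lambda_\kappa$ is invertible and $\Ch^\Lambda_\kappa=\Ch_{\kappa,\rho}$.
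\end{theorem}

\begin{remark}
{\rm
For weakly local $H$ and large $\rho$ one has $m\geq\frac12\kappa\rho$ for every $\Lambda$. A computed gap $\mu_{\kappa,\rho}$ above a multiple of $M^2/(\kappa\rho^3)$ then certifies the index in all larger volumes. This order is optimal by Proposition~\ref{prop-Sharp}(iv). For finite range the threshold is Gaussian in $\rho$ as long as $\kappa\rho\leq M/r_0$, and exponential beyond. That truncation has a small effect is the theme of \cite[Section~7]{Lor2}, and it motivates the argument in \cite{BSW}. The point here is the rate and its independence of $\|H\|$ and of any gap of $H$.
}
\hfill$\diamond$
\end{remark}

\noindent{\bf Proof} of Theorem~\ref{theo-NoGap}.
Let $\Lambda_1,\Lambda_2$ be the sets $\Lambda,B_\rho$ in either order, and $\Omega_i=\Lambda_i\setminus B_{\rho/2}$. Let $\psi$ be a unit eigenvector of $L_\kappa^{\Lambda_1}$ with eigenvalue $|\lambda|\leq\frac m4$. For \eqref{eq-NoGap} it suffices to show that $L_\kappa^{\Lambda_2}$ has an eigenvalue within $\eta$ of $\lambda$. For $C''\geq12$, Proposition~\ref{prop-Basic}(iii) gives $|L_\kappa^{\Omega_i}|\geq\frac m3$, and hence $\|(L_\kappa^{\Omega_i}-\lambda)^{-1}\|\leq\frac{12}m$.

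For an integer $l\geq1$ put $h=\frac\rho{4l}$ and $\rho_j=\frac\rho2+(2j-1)h$, and introduce the nested cutoffs
$$
G_j=\theta\Big(\frac12+\frac{|D|-\rho_j}{2h}\Big)\;,\qquad F_j=\one-G_j\;,\qquad j=1,\ldots,l\;.
$$
Thus $G_j$ rises from $0$ to $1$ between the radii $\rho_j$ and $\rho_j+h\leq\rho$. By \eqref{eq-Taper2}, $\|[K,F_j]\|\leq c\,l\,\eps$ with an absolute constant $c$. Commuting the cutoffs through the eigenvalue equation gives
\begin{equation}
\label{eq-Nested}
(L_\kappa^{\Lambda_2}-\lambda)F_j\psi=\one_{\Lambda_2}[K,F_j]\psi\;,\qquad
\|G_j\psi\|\leq\frac{12}m\,\|[K,F_j]\psi\|\;,
\end{equation}
the latter because $(L_\kappa^{\Omega_1}-\lambda)G_j\psi=-\one_{\Omega_1}[K,F_j]\psi$.

In the general case take $l=2$, $w=[K,F_2]\psi$ and $\xi=(L_\kappa^{\Omega_2}-\lambda)^{-1}\one_{\Omega_2}w$. Then $\|\xi\|$ and $\|G_2\psi\|$ are $\Oo(\eps/m)$, so $\psi'=F_2\psi-G_1\xi$ has norm at least $\frac12$ if $C''$ is large. Furthermore,
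$$
(L_\kappa^{\Lambda_2}-\lambda)G_1\xi\;=\;\one_{\Lambda_2}\big(G_1w-[K,F_1]\xi\big)\;,
$$
and $F_1G_2=0$ implies $F_1w=[K,F_1]G_2\psi$. Consequently
$$
(L_\kappa^{\Lambda_2}-\lambda)\psi'\;=\;\one_{\Lambda_2}[K,F_1](G_2\psi+\xi)\;.
$$
The norm of this vector is $\Oo(\eps^2/m)$, which proves \eqref{eq-NoGap}.

For finite range, the second bound in \eqref{eq-Nested} is iterated in the usual way. Let $l$ be the integer part of $\min\{\frac m{36c\eps},\frac\rho{4r_0}\}$ and suppose first that $l\geq1$. As $h\geq r_0$, one has $[K,F_j]=[K,F_j]G_{j-1}$, with $G_0=\one$. Hence $\|[K,F_j]\psi\|\leq\frac m{36}\|G_{j-1}\psi\|$, and $\|G_j\psi\|\leq3^{-j}$ by induction. Therefore $\|F_l\psi\|\geq\frac12$ and $\|(L_\kappa^{\Lambda_2}-\lambda)F_l\psi\|\leq\frac m{12}3^{-l}$. The left side of \eqref{eq-NoGap} is thus at most $m\,3^{-l-1}$. This also holds trivially for $l=0$, and it gives the second value of $\eta$.

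Finally, the estimates hold for all $H_t$ with the same $\mu_{\kappa,\rho}$, $m$ and $\eta$. The last claim thus follows from Proposition~\ref{prop-Basic}(iv).
\hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dependence of the localizer gap on the tuning parameter}
\label{sec-Kappa}

Theorem~\ref{theo-NoGap} transfers a computed gap to other volumes. The next result transfers it to other values of $\kappa$, again without spectral assumptions.

\begin{proposition}
\label{prop-Mono}
Let $\Mb>0$ and let $h(\kappa)$ be the positive solution of $\mu^\Lambda_\kappa=h-\frac{\kappa\Mb}{2h}$. Then $h(\kappa)$ is nondecreasing and $h(\kappa)/\kappa$ is nonincreasing. Hence, with $h_0=h(\kappa_0)$ and $\rho_0=h_0/\kappa_0$ for any $\kappa_0>0$,
$$
\mu^\Lambda_\kappa\;\geq\;\min\Big\{h_0-\frac{\kappa\Mb}{2h_0}\,,\;\kappa\rho_0-\frac{\Mb}{2\rho_0}\Big\}\qquad\mbox{for all }\kappa>0\;.
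$$
\end{proposition}

\noindent{\bf Proof.}
The functions $\mu=\mu^\Lambda_\kappa$ and $h$ are locally Lipschitz in $\kappa$. Outside a discrete set, $\mu$ locally equals $\pm\lambda$ for an analytic eigenvalue $\lambda$ with unit eigenvector $\psi$ \cite{Kat}. Then $\mu'=\pm\langle D\rangle_\psi$ and
$$
2\mu\mu'\;=\;\langle DL_\kappa+L_\kappa D\rangle_\psi\;=\;2\kappa\|D\psi\|^2+\langle Q\rangle_\psi\;\geq\;2\kappa\mu'^2-\Mb\;.
$$
The roots of this quadratic inequality are $-\frac{\Mb}{2h}$ and $\frac h\kappa$, so that
$$
0\;\leq\;\mu'+\frac{\Mb}{2h}\;\leq\;\frac h\kappa\Big(1+\frac{\kappa\Mb}{2h^2}\Big)\;.
$$
Differentiating the definition of $h$ shows that the middle term equals $h'(1+\frac{\kappa\Mb}{2h^2})$. Thus $0\leq h'\leq h/\kappa$. In particular $h(\kappa)\geq\min\{h_0,\kappa\rho_0\}$, which is the last claim.
\hfill$\Box$

\begin{remark}
{\rm
This sharpens Theorem~\ref{theo-Main} for small $\kappa$, at the price of using $\Mb$. Suppose that $g>0$ and $\varrho=\rho-(C+1)\Mb/g>0$. At $\kappa_0=g/\varrho$ the second entry in \eqref{eq-Main} is at least $g$, because $q\leq\Mb/\rho^2$. Hence $h(\kappa_0)\geq g$, and for all $\kappa>0$
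$$
\mu^\Lambda_\kappa\;\geq\;\min\Big\{g-\frac{\kappa\Mb}{2g}\,,\;\kappa\varrho-\frac{\Mb}{2\varrho}\Big\}\;.
$$
}
\hfill$\diamond$
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples showing optimality}
\label{sec-Examples}

\begin{proposition}
\label{prop-Sharp}
In every even dimension and with $N=1$, the following situations occur. Here $\kappa>0$ and $t>0$ are arbitrary unless specified, and $n\geq2$ is any integer.
\begin{itemize}
\item[{\rm (i)}] For any $\rho>n$: $g=t$, $M=2nt$, $q=0$ and $\mu^\Lambda_\kappa=|g-\frac{\kappa M}{2g}|$ for all $\Lambda$.
\item[{\rm (ii)}] For any $\rho\leq n$: $g$ is as large as desired, $M=0$, $q=\frac{2t}n$ and $\mu^\Lambda_\kappa=|\kappa-\frac q2|\,n$ for all large $\Lambda$.
\item[{\rm (iii)}] For any integer $\rho>n$ and $\kappa=t/\rho$: $g=t$, $M=nt$ and $\mu_{\kappa,\rho}=\kappa\rho-\frac M\rho<g-\frac{\kappa M}{2g}$.
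\item[{\rm (iv)}] For $\rho=n-\frac12$: $q=0$, $M=\kappa n\sqrt{\rho/2}$ and $\mu_{\kappa,\rho}=\frac{M^2}{m\,n^2}$, but $\mu^\Lambda_\kappa=0$ for all large $\Lambda$.
\item[{\rm (v)}] For $H=g\one$ and any nonempty $S\subset\Lambda\setminus B_\rho$: the infimum of $\mu^\Lambda_\kappa(H+W)$ over Hermitian $W=\one_SW\one_S$ is at most $\kappa$ times the distance from $x$ to the convex hull of $S$.
\end{itemize}
\end{proposition}

Example (i) attains the first entry of \eqref{eq-Main}. Example (ii) attains the second for $\rho=n$, and for $q=2\kappa$ it closes the gap from arbitrarily far away. Example (iii) shows $C\geq1$. In (iv), $m\rho/M\to\infty$ and $\rho/n\to1$ as $n\to\infty$, so the error in \eqref{eq-NoGap} is optimal up to the constant.

\vspace{.2cm}

\noindent{\bf Proof} of Proposition~\ref{prop-Sharp}.
For (i) to (iv), take two lattice sites $x+y_1e_1$ and $x+y_2e_1$ with zero on-site energy, joined by a hopping amplitude $t$. Leave all other sites uncoupled, with an on-site energy so large that they do not affect the minima in question. Then $\|[D,H']\|=t\,|y_1-y_2|$. Denote the two sites by $|1\rangle$ and $|2\rangle$. For each eigenvector $\xi$ of $\gamma_1$, the span of $|1\rangle\otimes\xi$ and $|2\rangle\otimes\gamma_{d+1}\xi$ is invariant under $L_\kappa$. On it, $L_\kappa$ is unitarily equivalent to one of the matrices
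\begin{equation}
\label{eq-Dimer}
\pm\begin{pmatrix}\kappa y_1&t\\ t&-\kappa y_2\end{pmatrix}.
\end{equation}
If the volume contains only the first site, the localizer gap is $\kappa|y_1|$.

For (i) and (ii) let $x=0$ and $y_1=-y_2=n$. The gap of \eqref{eq-Dimer} is $|t-\kappa n|$. In (i) both sites lie in the ball, and in (ii) neither does, which gives the stated values of $g$, $M$ and $q$.

For (iii) let $x=0$, $y_1=\rho-n$ and $y_2=\rho$. Then $\mu_{\kappa,\rho}=\kappa(\rho-n)$.

For (iv) let $x=\frac12e_1$, $y_1=-\frac12$, $y_2=\rho$ and $t=\kappa\sqrt{\rho/2}$. Then \eqref{eq-Dimer} is singular, while $\mu_{\kappa,\rho}=\frac\kappa2=t^2/m$ and $M=nt$.

For (v), let $y=\sum_{n\in S}p_n\,n$ be a convex combination. Put $v=\sum_{n\in S}\sqrt{p_n}\,|n\rangle$, $\Pi=\one_S-|v\rangle\langle v|$ and $W=t\,\Pi-g\one_S$. For a unit vector $\psi=v\otimes\xi$, one has as $t\to\infty$
$$
L^\Lambda_\kappa(H+W)\big(\psi+\tfrac\kappa t\,\Gamma\,\Pi D\psi\big)\;\longrightarrow\;\kappa(\one-\Pi)D\psi\;=\;\kappa\,v\otimes\sum_{j=1}^d(y_j-x_j)\gamma_j\xi\;.
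$$
The limit has norm $\kappa|y-x|$.
\hfill$\Box$

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The tapering estimates}
\label{app-Taper}

The proof of \eqref{eq-Taper1} is the Fourier argument of \cite{BR}, used also in \cite{LS2,CS}. Write $\varphi'(y)=\int f(p)e^{\imath py}dp$. Taking matrix elements between eigenvectors of $D_2$ and $D_1$ shows
$$
U\varphi(D_1)-\varphi(D_2)U\;=\;\int dp\,f(p)\int_0^1dt\;e^{\imath(1-t)pD_2}\,(UD_1-D_2U)\,e^{\imath tpD_1}\;.
$$
By the Cauchy--Schwarz inequality and Plancherel's theorem, for every $\beta>0$,
$$
\|f\|_1^2\;\leq\;\frac\pi\beta\int(1+\beta^2p^2)|f(p)|^2dp\;=\;\frac1{2\beta}\|\varphi'\|_2^2+\frac\beta2\|\varphi''\|_2^2\;.
$$
Optimizing over $\beta$ gives Carlson's inequality $\|f\|_1\leq|\varphi|_*$, and hence \eqref{eq-Taper1}. The choice $U=KP$, $D_1=D$ and $D_2=-D$ yields
\begin{equation}
\label{eq-Taper3}
\big\|\big(K\varphi(D)-\varphi(-D)K\big)P\big\|\;\leq\;M\,|\varphi|_*\;.
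\end{equation}
If $\varphi$ is even and vanishes outside $(-\rho,\rho)$, then $[K,\varphi(D)]$ is skew-adjoint and its compression to the complement of $B_\rho$ is zero. So \eqref{eq-Taper3} implies the first bound in \eqref{eq-Taper2}. The function defining $F$ has $\|\varphi'\|_2^2=\frac{24}{5\rho}$ and $\|\varphi''\|_2^2=\frac{192}{\rho^3}$. Thus $|\varphi|_*\leq5.52/\rho$, which gives the second bound.

\vspace{.2cm}

\noindent{\bf Proof} of Lemma~\ref{lem-Taper}.
Let $\sigma=\sigma(\phi)$ and $u=(D+r)\phi$, so that $u=Pu$ and $\|u\|\leq\rho\sigma$. The function
$$
\varphi(y)\;=\;\frac{\theta(|y|/\rho)}{y+r}
$$
vanishes on $[-\frac\rho2,\frac\rho2]$ and is bounded by $\frac4\rho$. For $\rho=1$ its first two derivatives are $\Oo((1+y^2)^{-1})$, uniformly in $r\in[0,\frac14]$. By scaling, $|\varphi|_*\lesssim\rho^{-2}$. Put $E=K\varphi(D)-\varphi(-D)K$. The identities
$$
G\phi=\varphi(D)u\;,\qquad Ku=Q\phi+(r-D)K\phi\;,\qquad\varphi(-D)(r-D)=G
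$$
give $KG\phi=Eu+\varphi(-D)Q\phi+GK\phi$, that is,
$$
-[K,F]\phi\;=\;Eu+\varphi(-D)(M+Q)\phi-M\varphi(-D)\phi\;.
$$
The first term is $\Oo(\eps\sigma)$ by \eqref{eq-Taper3}. So is the second, because $\|Q\phi\|\leq M\|\phi\|$ implies
$$
\|(M+Q)\phi\|^2\;\leq\;2M\langle M+Q\rangle_\phi\;\leq\;2M^2\sigma^2\;.
$$
For the third, $|\varphi(-y)|\leq16\rho^{-2}|y+r|$ gives $M\|\varphi(-D)\phi\|\leq16\,\eps\sigma$.
\hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounds with explicit constants}
\label{app-Explicit}

\begin{proposition}
Let $g>0$.
\begin{itemize}
\item[{\rm (i)}] One has $\mu^\Lambda_\kappa\geq\min\{g-\frac{\kappa M}{2g},\frac m2\}-\frac{25M}\rho$.
\item[{\rm (ii)}] Let $H$ be bounded, let $a,b,R$ be as in \eqref{eq-CS}, and put $M_R=\|[D,H']R\|$. As in \cite{CS}, let $\tilde F$ be a function of $|D|$ with values in $[0,1]$, equal to $1$ over $B_{\rho/2}$ and to $0$ outside $B_\rho$, such that $\|[\tilde F,H']R\|\leq C_FM_R/\rho$. Then $\mu^\Lambda_\kappa\geq b\,g$ if
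$$
\frac{2g}\rho\;<\;\kappa\;\leq\;\frac{(1-a-b^2)\,g^2}{(C_F+1)\,M_R}\;.
$$
\end{itemize}
Whenever one of these lower bounds is positive, $\Ch^\Lambda_\kappa=\Ch_{\kappa,\rho}$.
\end{proposition}

\noindent{\bf Proof.}
(i) Let $\psi$ be a unit eigenvector of $L^\Lambda_\kappa$ with eigenvalue $\lambda$, and put $w=[K,F]\psi$ and $\Omega=\Lambda\setminus B_{\rho/2}$. Then $(L_\kappa-\lambda)F\psi=w$ and $(L^\Omega_\kappa-\lambda)G\psi=-\one_\Omega w$. One of $F\psi$ and $G\psi$ has norm at least $\frac12$. By Proposition~\ref{prop-Basic}(i) and (iii),
$$
|\lambda|+2\|w\|\;\geq\;\min\Big\{g-\frac{\kappa M}{2g}\,,\,\frac m2-2\eps\Big\}\;,
$$
and $\|w\|\leq11.1\,\eps$ by \eqref{eq-Taper2}.

(ii) No entries of $H$ are discarded here. For a unit vector $\psi$ over $\Lambda$ let $\beta=\|R^{-1}\psi\|\geq1$. Then
$$
\|\one_\Lambda H'\psi\|\;\geq\;\|\tilde FH'\psi\|\;\geq\;g\|\tilde F\psi\|-C_FM_R\beta/\rho\;.
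$$
As $2g<\kappa\rho$, this implies $\|\one_\Lambda H'\psi\|^2\geq g^2\|\tilde F\psi\|^2-\kappa C_FM_R\beta$. Moreover, $|\langle Q\rangle_\psi|\leq M_R\beta$ and $\kappa^2D^2\geq g^2(\one-\tilde F^2)$. Expanding the square of the localizer as in \cite{CS} gives
\begin{align*}
\|L^\Lambda_\kappa\psi\|^2&\;\geq\;a\kappa^2\|D\psi\|^2+(1-a)g^2-\kappa(C_F+1)M_R\beta\\
&\;=\;b^2g^2+(1-a-b^2)g^2\beta^2-\kappa(C_F+1)M_R\beta\;\geq\;b^2g^2\;.
\end{align*}

Both bounds hold equally for all $H_t$ and in the volume $B_\rho$, so the last claim follows from Proposition~\ref{prop-Basic}(iv).
\hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
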